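\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{\bf\Large Cancellative triple systems with large shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(x)$ be the largest limiting edge density of cancellative triple systems whose shadow density tends to $x$. Liu and Mubayi determined $g$ on $[0,2/3]$ and asked whether unbalanced blowups of the Fano plane determine it on $[2/3,6/7]$.

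We answer their question. The Fano construction is optimal for every $x\in[2/3,573/700]$, where it gives
\[
g(x)=\frac{6}{49}-\frac37\left(\frac67-x\right)+\frac{10}{\sqrt{21}}\left(\frac67-x\right)^{3/2},
\]
and it is not optimal for $x\in(339/400,6/7)$. As a consequence, for every $x\in[2/3,6/7]$ we determine the maximum edge density of a cancellative triple system with shadow density at least $x$.

For every order $k\ge3$ of a Steiner triple system, we also determine $g$ on an interval to the right of $(k-1)/k$. The extremal constructions there are blowups of Steiner triple systems of order $2k+1$.

\medskip
\textbf{Keywords:} cancellative hypergraphs, feasible region, shadows, Steiner triple systems, Lagrangians.
\end{abstract}

\section{Introduction}\label{SEC:intro}
A \textbf{$3$-graph} $\cH$ is a family of triples, called edges, on a finite vertex set. Its \textbf{shadow} $\partial\cH$ is the graph formed by the pairs that lie in some edge. If $\cH$ has $n$ vertices, then its \textbf{edge density} is $|\cH|/\binom n3$ and its \textbf{shadow density} is $|\partial\cH|/\binom n2$. We call $\cH$ \textbf{cancellative} if it has no three distinct edges $A,B,C$ with $A\triangle B\subset C$.

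Confirming a conjecture of Katona, Bollob\'as~\cite{Bol74} proved that the balanced complete $3$-partite $3$-graph is the largest cancellative $3$-graph of its order. Liu and Mubayi~\cite{LM21} combined this problem with the Kruskal--Katona problem by prescribing the size of the shadow. The \textbf{feasible region function} $g(x)$, denoted by $g(\mathcal T_3,x)$ in~\cite{LM21}, is the largest $y$ for which some sequence of cancellative $3$-graphs of growing order has shadow densities tending to $x$ and edge densities tending to $y$. They proved that
\begin{align}\label{equ:LM}
g(x)=\frac{x^{3/2}}{\sqrt6}\quad\text{for } x\in[0,2/3],
\qquad\text{and}\qquad
g(x)\le x(1-x)\quad\text{for } x\in[2/3,1].
\end{align}

A \textbf{Steiner triple system} (STS) is a $3$-graph that covers every pair exactly once. One of order $k$ exists iff $k\in6\mathbb N+\{1,3\}$. A \textbf{blowup} of a $3$-graph replaces the vertices by disjoint sets and the edges by the corresponding complete $3$-partite $3$-graphs. Blowups of STSs are cancellative, and the balanced ones attain the second bound in~\eqref{equ:LM} at $x=(k-1)/k$. Liu~\cite{Liu19} proved stability at these points and deduced that each of them is a local maximum of $g$. As far as we know, they are the only points of $(2/3,1)$ at which $g$ has been determined.

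In this work, we determine $g$ on an interval to the right of each of these points. The lower bounds come from the classical doubling construction. Let $k\ge3$ be the order of an STS $\cS$, and let $\ell\coloneqq2k+1$. Split the complete graph on $k+1$ new points into perfect matchings $M_v$, one for each point $v$ of $\cS$, and add the triples $e\cup\{v\}$ with $e\in M_v$. The result is an STS of order $\ell$. Blow up the old points into sets of size $(a+o(1))n$ and the new points into sets of size $(b+o(1))n$, where $a\ge b\ge0$ and $ka+(k+1)b=1$. Eliminating $a$ and $b$ (see Fact~\ref{FACT:curve}) gives $g(x)\ge f_k(x)$ on $\left[\frac{k-1}{k},\frac{\ell-1}{\ell}\right]$, where
\begin{align}\label{equ:fk}
f_k(x)\coloneqq\frac{\ell-1}{\ell^2}-\frac3\ell\left(\frac{\ell-1}{\ell}-x\right)+(2k-1)\sqrt{\frac{k+1}{k\ell}}\left(\frac{\ell-1}{\ell}-x\right)^{3/2}.
\end{align}

\subsection{The Fano plane}
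For $k=3$, the construction above is a blowup of the Fano plane with one heavy line, and
\[
f_3(x)=\frac{6}{49}-\frac37\left(\frac67-x\right)+\frac{10}{\sqrt{21}}\left(\frac67-x\right)^{3/2}.
\]
This lower bound is due to Liu and Mubayi~\cite[Section~6]{LM21}, who asked whether it is tight on $[2/3,6/7]$. The function $f_3$ is convex. It falls from $2/9$ at $x=2/3$, passes through $6/49$ at $x=573/700\approx0.8186$, has minimum value $3/25$, and returns to $6/49$ at $x=6/7\approx0.8571$. Our main result shows that the bound is tight wherever it exceeds its value at $6/7$.

\begin{theorem}\label{THM:Fano}
Suppose that $\cH$ is a cancellative $3$-graph on $n$ vertices with $x\coloneqq2|\partial\cH|/n^2\ge2/3$. Then
\[
\frac{6|\cH|}{n^3}\le f_3\left(\min\left\{x,\frac{573}{700}\right\}\right).
\]
In particular, $g(x)=f_3(x)$ for $x\in[2/3,573/700]$, and $g(x)\le6/49$ for $x\ge573/700$.
\end{theorem}

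For example, $g(3/4)=15/98$, whereas~\eqref{equ:LM} gives only $g(3/4)\le3/16$. Since $g(6/7)=6/49$, the theorem solves the problem with a lower bound on the shadow on the whole interval.

\begin{corollary}
For every $x\in[2/3,6/7]$, we have $\max\{g(x')\colon x'\ge x\}=\max\{f_3(x),\,6/49\}$.
\end{corollary}

Near $6/7$, on the other hand, adding isolated vertices to a balanced blowup is better than changing the sizes of its parts. So the formula proposed by Liu and Mubayi does not hold on the entire interval.

\begin{proposition}\label{PROP:false}
For every $x\in(339/400,6/7)$, we have $g(x)>f_3(x)$.
\end{proposition}

\textbf{Remark.} We do not determine $g$ on $(573/700,6/7)$. On that interval, the results above give $3/25\le g(x)\le6/49$, a gap of less than $0.0025$.

\subsection{Larger Steiner triple systems}
Our second result gives the exact shape of $g$ to the right of each of the local maxima found in~\cite{Liu19}.

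\begin{theorem}\label{THM:STS}
For every $k\in6\mathbb N+\{1,3\}$ with $k\ge3$, there exists $\varepsilon_k>0$ such that
\[
g(x)=f_k(x)\quad\text{for every}\quad x\in\left[\frac{k-1}{k},\ \frac{k-1}{k}+\varepsilon_k\right].
\]
\end{theorem}

Since $f_k$ is strictly convex, it cannot be obtained as an infimum of linear upper bounds, which are what symmetrization usually provides. We instead study a weighting that exceeds the curve by as much as possible, as in the work of Razborov~\cite{Raz08}, Nikiforov~\cite{Nik11} and Reiher~\cite{Rei16} on the clique density problem. We then add up the Lagrange conditions over a set of vertices with disjoint links. This device goes back to Sidorenko~\cite{Sid87} and Frankl--F\"uredi~\cite{FF89}, and Chen--I\v{l}kovi\v{c}--Le\'on--Liu--Pikhurko~\cite{CILLP24} used a version of it to rule out large STSs for sums of codegree powers. Here it yields exactly the differential equation satisfied by $f_k$, provided that the shadow contains $K_{2k+1}$. Most of the work concerns shadows without such a clique. For these we use a second-order condition and an exchange argument on random cliques.

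Section~\ref{SEC:prelim} sets up the weighted problem, and Section~\ref{SEC:general} establishes general properties of its optimal solutions. Theorem~\ref{THM:Fano} and Proposition~\ref{PROP:false} are proved in Section~\ref{SEC:Fano}, and Theorem~\ref{THM:STS} is proved in Section~\ref{SEC:STS}. We close with open problems in Section~\ref{SEC:remarks}.

\section{Preliminaries}\label{SEC:prelim}
Let $G$ be a graph and $\cH$ be a $3$-graph on the same finite set $V$. Adjacency always refers to $G$, and $\omega(G)$ is the clique number of $G$. For vertices $u,v$, let
\[
N(uv)\coloneqq\{p\colon uvp\in\cH\},\qquad L(v)\coloneqq\{pq\colon vpq\in\cH\},\qquad Z(v)\coloneqq\{p\in V\colon pv\notin G\}.
\]
Note that $v\in Z(v)$. Following~\cite{Liu19}, we call $(G,\cH)$ a \textbf{cancellative pair} if $\partial\cH\subset G$ and every set $N(uv)$ is independent. In such a pair, adjacent vertices have disjoint links, and every link is triangle-free. If $\cH$ is cancellative, then $(\partial\cH,\cH)$ is a cancellative pair.

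A \textbf{weighting} is a vector $w\in\mathbb R_{\ge0}^V$ whose entries sum to $1$. For $X\subset V$, write $w(X)\coloneqq\sum_{v\in X}w_v$ and $w_X\coloneqq\prod_{v\in X}w_v$. A \textbf{weighted pair} $(G,\cH,w)$ is a cancellative pair together with a weighting. Its parameters are
\begin{align*}
h(v)&\coloneqq2\sum_{e\in L(v)}w_e, & y&\coloneqq6\sum_{T\in\cH}w_T=\sum_{v}w_vh(v),\\
\zeta(v)&\coloneqq w(Z(v)), & z&\coloneqq1-2\sum_{e\in G}w_e=\sum_vw_v\zeta(v).
\end{align*}
For the uniform weighting of $(\partial\cH,\cH)$, we have $y=6|\cH|/n^3$ and $1-z=2|\partial\cH|/n^2$. The partial derivatives of the forms $y$ and $z=\sum_v\sum_{p\in Z(v)}w_vw_p$ with respect to $w_v$ are $3h(v)$ and $2\zeta(v)$, respectively.

We need the Motzkin--Straus theorem with a linear term. The usual proof applies, since the function below is affine when weight is moved between two nonadjacent vertices.

\begin{fact}[\cite{MS65}]\label{FACT:MS}
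For every graph $\Gamma$ and all real numbers $a_v$, the maximum of $2\sum_{e\in\Gamma}w_e-\sum_va_vw_v$ over all weightings is attained on a clique of $\Gamma$. In particular, every weighted pair satisfies $z\ge1/\omega(G)$.
\end{fact}

For $z\in[1/\ell,1/k]$, where $\ell=2k+1$, define
\[
F_k(z)\coloneqq f_k(1-z),\qquad m_k(z)\coloneqq\tfrac23F_k'(z),\qquad \sigma_k(z)\coloneqq F_k(z)-z\,m_k(z).
\]
The following identities are checked by substituting $a=1/\ell+(k+1)t$ and $b=1/\ell-kt$, which gives $z-1/\ell=k(k+1)\ell t^2$.

\begin{fact}\label{FACT:curve}
Let $b\in[0,1/\ell]$ and $ka+(k+1)b=1$. As $b$ increases, $z\coloneqq ka^2+(k+1)b^2$ decreases from $1/k$ to $1/\ell$. Moreover, $F_k(z)=k(k-1)a^3+3k(k+1)ab^2$,
\[
m_k(z)=\frac{k-1-(2k-1)(k+1)b}{k},\qquad \sigma_k(z)=\frac{(k+1)b(1-b)}{k},
\]
and
\begin{align}\label{equ:ODE}
\ell\,\sigma_k(z)+m_k(z)=1-z.
\end{align}
\end{fact}

We will use one perturbation twice. Let $p,u\in Z(v)\setminus\{v\}$ be adjacent. Move weight $\alpha\ge0$ from $v$ to $p$ and weight $\alpha'\ge0$ from $v$ to $u$. No edge of $\cH$ contains $v$ together with $p$ or $u$, so the resulting changes are
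\begin{align}
\Delta z&=-2\big(\alpha(\zeta(v)-\zeta(p))+\alpha'(\zeta(v)-\zeta(u))+\alpha\alpha'\big),\label{equ:dz}\\
\Delta y&=3\alpha(h(p)-h(v))+3\alpha'(h(u)-h(v))+6\alpha\alpha'\,w(N(pu)).\notag
\end{align}
If $h-m\zeta$ is constant on $V$, then the linear terms cancel and
\begin{align}\label{equ:gain}
\Delta y-\tfrac32m\,\Delta z\ge3m\,\alpha\alpha'.
\end{align}

The next lemma is the weighted form of the second bound in~\eqref{equ:LM}, with the case of equality from~\cite{Liu19}. We include a proof because we need both statements for pairs.

\begin{lemma}\label{LEMMA:parabola}
Every weighted pair with $z<1/2$ satisfies $y\le z(1-z)$. If $w$ is positive, $z=1/k$ for an integer $k\ge3$, and equality holds, then $G$ is complete $k$-partite with parts of weight $1/k$, and $\cH$ is the blowup of an STS with these parts.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:parabola}]
Fix $t\in(0,1/2)$. Take a weighting that maximizes $y-(1-2t)z$, and restrict the pair to its support. Then $h-m\zeta$ is constant for $m\coloneqq\frac23(1-2t)>0$. By~\eqref{equ:gain} and maximality, no set $Z(v)$ contains two adjacent vertices. Hence $G$ is complete multipartite, say with parts of weights $A_1,\dots,A_j$, and $z=\sum_iA_i^2$.

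Choose one vertex from each part, independently and with probability proportional to its weight, and give it the weight of the whole part. This preserves $z$ and the expectation of $y$. On the chosen clique every link is a matching, so the $i$-th vertex has $h\le z-A_i^2$. By the Cauchy--Schwarz inequality,
\[
y\le z-\sum_iA_i^3\le z-z^2\le(1-2t)z+t^2.
\]
Thus $y\le(1-2t)z+t^2$ holds for every weighting, and taking $t=z$ proves the bound.

In the case of equality, $w$ itself is a maximizer for $t=1/k$. So all $A_i$ equal $1/k$, and every choice of vertices induces an STS. The triples of an STS through one point are determined by its other triples. Therefore, changing one chosen vertex does not change the system, and $\cH$ is its blowup.
\end{proof}

\section{General properties of critical pairs}\label{SEC:general}
Throughout this section, $k\ge3$ is an integer and $\Phi\colon[0,1/k]\to\mathbb R$ is a continuous, convex, nondecreasing function with $\Phi(1/k)=(k-1)/k^2$. A weighted pair is \textbf{$\Phi$-critical} if
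\begin{itemize}
\item $z\le1/k$ and $y>\Phi(z)$,
\item $w$ maximizes $y-\Phi(z)$ among the weightings of $(G,\cH)$ with $z\le1/k$, and
\item every such maximizer is positive.
\end{itemize}
If some weighted pair has $z\le1/k$ and $y>\Phi(z)$, then one of its induced subpairs has a $\Phi$-critical weighting. Indeed, it suffices to take a maximizer with the smallest support. By Lemma~\ref{LEMMA:parabola}, every critical pair has $z<1/k$.

\begin{proposition}\label{PROP:critical}
For every $\Phi$-critical pair, there exists $m\ge0$ such that $3m/2$ is a subgradient of $\Phi$ at $z$ and the following statements hold with $\sigma\coloneqq y-mz$.
\begin{enumerate}[label=(\roman*)]
\item\label{crit1} $h(v)-m\zeta(v)=\sigma$ for every $v\in V$.
\item\label{crit2} Distinct nonadjacent vertices have different values of $\zeta$, and $G$ has no independent set of size three.
\item\label{crit3} $\omega(G)\cdot\sigma+m\le1-z$.
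\end{enumerate}
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:critical}]
Let $Dy$ and $Dz$ be the derivatives of $y$ and $z$ on the space of vectors with sum zero. Let $\mu_-\le\mu_+$ be the one-sided derivatives of $\Phi$ at $z$. Maximality gives
\[
Dy(d)\le\max\{\mu_-Dz(d),\ \mu_+Dz(d)\}\quad\text{for every } d.
\]
So $Dy$ vanishes on the kernel of $Dz$, and $Dy=\mu\,Dz$ for some $\mu\in[\mu_-,\mu_+]$. With $m\coloneqq2\mu/3$, the function $h-m\zeta$ is constant. Its weighted average is $\sigma$, which proves~\ref{crit1}.

Part~\ref{crit2} is symmetrization with two parameters, as in~\cite{FM17}. If it fails, then there is a nonzero vector $d$, supported on an independent set, with $\sum_vd_v=\sum_vd_v\zeta(v)=0$. Both $z$ and $y$ are affine along $w+td$, and by~\ref{crit1} both are constant. Increasing $t$ until some weight vanishes gives a maximizer that is not positive, a contradiction.

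Finally, let $K$ be a largest clique. The links of its vertices are disjoint subgraphs of $G$, so $\sum_{v\in K}h(v)\le1-z$. The sets $Z(v)$ with $v\in K$ cover $V$, so $\sum_{v\in K}\zeta(v)\ge1$. Summing~\ref{crit1} over $K$ gives~\ref{crit3}.
\end{proof}

From now on, $m$ and $\sigma$ denote the numbers given by Proposition~\ref{PROP:critical}. Comparing part~\ref{crit3} with~\eqref{equ:ODE} rules out large cliques.

\begin{lemma}\label{LEMMA:large-clique}
Suppose that a $\Phi$-critical pair satisfies $z\ge1/(2k+1)$, $y>F_k(z)$ and $m\le m_k(z)$. Then $\omega(G)\le2k$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:large-clique}]
Note that $\sigma>\sigma_k(z)\ge0$. If $\omega(G)\ge\ell=2k+1$, then $\ell\sigma+m\le1-z=\ell\sigma_k(z)+m_k(z)$. This rearranges to
\[
\ell\,(y-F_k(z))\le(m-m_k(z))(\ell z-1)\le0,
\]
a contradiction.
\end{proof}

The following second-order condition shows that if $\Phi$ has small curvature, then $G$ is either complete or far from regular.

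\begin{lemma}\label{LEMMA:second-order}
Suppose that a $\Phi$-critical pair has $m>0$ and that $G$ is not complete. Let $\beta\ge0$ satisfy $\Phi(z+t)\le\Phi(z)+\frac32mt+\frac12\beta t^2$ whenever $|t|$ is small enough. Then
\[
\beta\cdot\Big(\max_{v\in V}\zeta(v)-z\Big)\ge\frac{3m}{8}.
\]
In particular, if $\Phi$ is affine near $z$ with positive slope, then the graph of a $\Phi$-critical pair is complete.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:second-order}]
By Proposition~\ref{PROP:critical}~\ref{crit2}, there are nonadjacent vertices $u,v$ with $\eta\coloneqq\zeta(v)-\zeta(u)>0$. The set $P\coloneqq Z(v)\setminus Z(u)$ has weight at least $\eta$. Fix $p\in P$. Then $p\ne v$, so $\eta_p\coloneqq\zeta(v)-\zeta(p)\ne0$. By~\eqref{equ:dz},~\eqref{equ:gain} and maximality, for all small $\alpha,\alpha'>0$,
\[
3m\,\alpha\alpha'\le\tfrac12\beta(\Delta z)^2=2\beta(\alpha\eta_p+\alpha'\eta+\alpha\alpha')^2.
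\]
Set $\alpha=t\eta$ and $\alpha'=t|\eta_p|$, and let $t\to0$. We obtain $3m|\eta_p|\le2\beta\eta(\eta_p+|\eta_p|)^2$. Hence $\eta_p>0$ and $\beta\eta_p\ge3m/(8\eta)$. Writing $\zeta^*\coloneqq\max_q\zeta(q)$, we conclude that
\[
\beta(\zeta^*-z)=\beta\sum_{p\in V}w_p(\zeta^*-\zeta(p))\ge\beta\sum_{p\in P}w_p\eta_p\ge\frac{3m}{8}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{THM:Fano}}\label{SEC:Fano}
In this section, $k=3$ and $F\coloneqq F_3$. In terms of the parameter $b$ from Fact~\ref{FACT:curve},
\begin{align}\label{equ:k3}
F'(z)=1-10b,\qquad m_3(z)=\tfrac23-\tfrac{20}{3}b,\qquad\sigma_3(z)=\tfrac43b(1-b).
\end{align}
Also, $F''\ge15/4$ on $(1/7,1/3]$. We treat the cases $\omega(G)\le5$, $\omega(G)=6$ and $\omega(G)\ge7$ in turn, each with its own function $\Phi$.

\subsection{Clique number at most five}
Write $\delta\coloneqq1/3-z$, and define
\[
\Phi_5(z)\coloneqq
\begin{cases}
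\frac29-\delta+\frac32\delta^2, & \text{if } 0\le\delta\le\frac1{21},\\[2pt]
\frac29-\frac1{294}-\frac67\delta, & \text{if } \delta\ge\frac1{21}.
\end{cases}
\]
This function is convex and increasing in $z$, and its derivative is $3$-Lipschitz.

\begin{proposition}\label{PROP:five}
Every weighted pair with $\omega(G)\le5$ and $z\le1/3$ satisfies $y\le\Phi_5(z)$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:five}]
Otherwise, there is a $\Phi_5$-critical pair with $\omega(G)\le5$.

\begin{claim}\label{CLAIM:complete}
The graph $G$ is complete.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:complete}]
If $\delta>1/21$, then $\Phi_5$ is affine near $z$ and Lemma~\ref{LEMMA:second-order} applies. So assume that $0<\delta\le1/21$. Then $m=\frac23(1-3\delta)\ge4/7$.

Suppose that some vertex has $\zeta(v)\ge z+\frac32\delta=\frac13+\frac\delta2$. By Proposition~\ref{PROP:critical}~\ref{crit1},
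\[
h(v)=y+m(\zeta(v)-z)>\Phi_5(z)+(1-3\delta)\delta=\frac29-\frac32\delta^2.
\]
However, $L(v)$ is a triangle-free graph on $V\setminus Z(v)$, so Fact~\ref{FACT:MS} gives
\[
h(v)\le\frac{(1-\zeta(v))^2}{2}\le\frac29-\frac\delta3+\frac{\delta^2}{8}<\frac29-\frac32\delta^2.
\]
This contradiction shows that $3(\max_v\zeta(v)-z)<\frac92\delta\le\frac3{14}\le\frac{3m}8$. The claim now follows from Lemma~\ref{LEMMA:second-order} with $\beta=3$.
\end{proof}

By Claim~\ref{CLAIM:complete}, $\cH$ has at most five vertices and covers each pair at most once. So it has at most two edges, and some vertex $v$ lies in all of them. Since $L(v)$ is a matching,
\[
y=3w_vh(v)\le3w_v(z-w_v^2)\le\psi(z)\coloneqq\frac{2}{\sqrt3}z^{3/2}.
\]
As $z\ge1/5$, it remains to check that $\psi\le\Phi_5$ on $[1/5,1/3]$. The two functions have the same value and slope at $1/3$, and $\psi''<3$ on this interval. Hence $\psi\le\Phi_5$ on $[2/7,1/3]$. On $[1/5,2/7]$, the function $\psi$ is convex and $\Phi_5$ is affine, and $\psi(1/5)<0.104<\Phi_5(1/5)$. Therefore $y\le\Phi_5(z)$, a contradiction.
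\end{proof}

\subsection{Clique number six}
Here we use the fact that there is no STS on six points, in the following form.

\begin{fact}\label{FACT:six}
Suppose that a $3$-graph on six vertices covers each pair at most once. Then the uncovered pairs contain a perfect matching.
\end{fact}
\begin{proof}[Proof of Fact~\ref{FACT:six}]
If two edges are disjoint, then there is no other edge, and all pairs between them are uncovered. Otherwise, every two edges share exactly one vertex, and no vertex lies in three edges. Up to isomorphism, the $3$-graph is then contained in $\{123,145,246,356\}$, which does not cover $16$, $25$ or $34$.
\end{proof}

Fact~\ref{FACT:six} concerns the triples inside a clique, whereas Proposition~\ref{PROP:critical}~\ref{crit3} concerns the links of a clique in the whole pair. The next lemma connects the two by an exchange argument.

\begin{lemma}\label{LEMMA:exchange}
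Let $(G,\cH,w)$ be a weighted pair with $w$ positive and $\omega(G)=6$. Suppose that $h(v)-m\zeta(v)=\sigma$ for every $v\in V$, where $0\le m\le2/3$. Then
\[
6\sigma+m\le\frac23+\frac3{10}\left(\frac23-m\right)^2.
\]
If $G=K_6$, then $6\sigma+m\le2/3$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:exchange}]
Let $K$ be a $6$-clique. Every vertex $p$ has $Z(p)\cap K\neq\emptyset$. If $Z(p)\cap K=\{v\}$, then we call $v$ the \textbf{parent} of $p$. Let $R_K$ be the set of vertices without a parent. Vertices with the same parent are nonadjacent, since $G$ is $K_7$-free.

An edge of $G$ is \textbf{inner} if it avoids $R_K$, and \textbf{outer} otherwise. The parents of the ends of an inner edge $e$ form a pair $\pi_K(e)\subset K$. A pair is \textbf{$K$-covered} if it lies in $L(v)$ for some $v\in K$. These links are disjoint, and $\sum_{v\in K}\zeta(v)\ge1+w(R_K)$. Hence
\begin{align}\label{equ:cover}
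6\sigma+m\le2\sum_{e\text{ is }K\text{-covered}}w_e-m\cdot w(R_K).
\end{align}

Let $\Gamma_K\subset G$ consist of the $K$-covered outer edges, together with the inner edges $e$ for which $\pi_K(e)$ is $K$-covered. Choose $K$ at random among the $6$-cliques, with probability proportional to $w_K$.

\begin{claim}\label{CLAIM:swap}
The sums $\sum_{e\text{ is }K\text{-covered}}w_e$ and $\sum_{e\in\Gamma_K}w_e$ have the same expectation.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:swap}]
Outer edges contribute equally to both sums. Let $pq$ be an inner edge for $K$, and let $v$ and $v'$ be the parents of $p$ and $q$. Put $S\coloneqq K\setminus\{v,v'\}$. Then $K^*\coloneqq S\cup\{p,q\}$ is a $6$-clique, and $vv'$ is an inner edge for $K^*$ with $\pi_{K^*}(vv')=pq$. The map $(K,pq)\mapsto(K^*,vv')$ is an involution that preserves $w_Kw_pw_q$.

Since $v\in Z(p)$ and $v'\in Z(q)$, the pair $pq$ is $K$-covered iff $pqs\in\cH$ for some $s\in S$. This holds iff $\pi_{K^*}(vv')$ is $K^*$-covered, that is, iff $vv'\in\Gamma_{K^*}$. So inner edges also contribute equally.
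\end{proof}

By~\eqref{equ:cover} and Claim~\ref{CLAIM:swap}, some $K$ satisfies $6\sigma+m\le2\sum_{e\in\Gamma_K}w_e-m\cdot w(R_K)$. By Fact~\ref{FACT:MS}, there are a clique $Q$ of $\Gamma_K$ and a weighting $w'$ of $Q$ such that
\begin{align}\label{equ:onQ}
6\sigma+m\le1-\sum_{p\in Q}(w'_p)^2-m\cdot w'(Q\cap R_K).
\end{align}
The vertices in $Q\setminus R_K$ have distinct parents, and every two of these parents lie in an edge of $\cH$ inside $K$. By Fact~\ref{FACT:six}, $|Q\setminus R_K|\le3$. If $G=K_6$, then $R_K=\emptyset$, and~\eqref{equ:onQ} gives $6\sigma+m\le2/3$.

In general, we claim that $|Q|\le5$. We may assume that there exists $p\in Q\cap R_K$. For each $q\in Q\setminus\{p\}$, the edge $pq$ is outer, so $q\in N(ps)$ for some $s\in K\setminus Z(p)$. There are at most four such vertices $s$. Each set $N(ps)$ is independent and hence contains at most one vertex of $Q$. Thus $|Q|\le5$.

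Let $t\coloneqq(1+m)/5$, and note that $(t-m/2)^2\le t^2$. We apply $\xi^2\ge2t\xi-t^2$ to the weights in $Q\setminus R_K$, and $\xi^2+m\xi\ge2t\xi-(t-m/2)^2$ to the weights in $Q\cap R_K$. This gives
\[
\sum_{p\in Q}(w'_p)^2+m\cdot w'(Q\cap R_K)\ge2t-3t^2-2\left(t-\frac m2\right)^2=\frac13-\frac3{10}\left(\frac23-m\right)^2.
\]
Together with~\eqref{equ:onQ}, this proves Lemma~\ref{LEMMA:exchange}.
\end{proof}

The value $b=1/16$ corresponds to $z=13/64$, where $F=33/256$ and $F'=3/8$. We continue $F$ from this point by its tangent:
\[
\Phi_6(z)\coloneqq
\begin{cases}
F(z), & \text{if } \frac{13}{64}\le z\le\frac13,\\[2pt]
\frac38z+\frac{27}{512}, & \text{if } z\le\frac{13}{64}.
\end{cases}
\]
By convexity, $\Phi_6\le F$ on $[1/7,1/3]$. Moreover, $\Phi_5\le\Phi_6$. Indeed, both functions are continuously differentiable, they have the same value and slope at $1/3$, and $\Phi_5''\le\Phi_6''$ wherever both sides are defined.

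\begin{proposition}\label{PROP:six}
Every weighted pair with $\omega(G)\le6$ and $z\le1/3$ satisfies $y\le\Phi_6(z)$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:six}]
Otherwise, there is a $\Phi_6$-critical pair with $\omega(G)\le6$. Proposition~\ref{PROP:five} shows that $\omega(G)=6$, and hence $z\ge1/6$.

\medskip
\textbf{Case 1:} $z\ge13/64$.

The corresponding parameter $b$ lies in $(0,1/16]$. We have $m=m_3(z)$ and $\sigma>\sigma_3(z)$. By~\eqref{equ:k3} and Lemma~\ref{LEMMA:exchange},
\[
\frac23+\frac43b-8b^2=6\sigma_3(z)+m_3(z)<6\sigma+m\le\frac23+\frac{40}{3}b^2.
\]
This means that $b>1/16$, a contradiction.

\medskip
\textbf{Case 2:} $z<13/64$.

Now $m=1/4$, and $G=K_6$ by Lemma~\ref{LEMMA:second-order}. Lemma~\ref{LEMMA:exchange} gives $y\le z/4+5/72$. Therefore,
\[
\Phi_6(z)-y\ge\frac z8+\frac{27}{512}-\frac5{72}\ge\frac1{48}+\frac{27}{512}-\frac5{72}=\frac{19}{4608}>0,
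\]
which is again a contradiction.
\end{proof}

\subsection{Proofs for Theorem~\ref{THM:Fano} and Proposition~\ref{PROP:false}}
\begin{proof}[Proof of Theorem~\ref{THM:Fano}]
Let $z_1\coloneqq127/700$ and $\Phi(z)\coloneqq F(\max\{z,z_1\})$. The point $z_1$ corresponds to $b=11/140$, so $F(z_1)=F(1/7)=6/49$ and $F'(z_1)=3/14$. Thus $\Phi$ is convex and nondecreasing, and $F\le\Phi$ on $[1/7,1/3]$.

We show that every weighted pair with $z\le1/3$ satisfies $y\le\Phi(z)$. If not, then there is a $\Phi$-critical pair. If it had $\omega(G)\le6$, then $z\ge1/6$ and Proposition~\ref{PROP:six} would give $y\le\Phi_6(z)\le F(z)\le\Phi(z)$. So $j\coloneqq\omega(G)\ge7$.

If $z\ge z_1$, then $y>F(z)$ and $m\le m_3(z)$, contradicting Lemma~\ref{LEMMA:large-clique}. If $z<z_1$, then $m=0$. In this case, Proposition~\ref{PROP:critical}~\ref{crit3} and Fact~\ref{FACT:MS} give
\[
y\le\frac{1-z}{j}\le\frac{j-1}{j^2}\le\frac6{49}=\Phi(z),
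\]
which is also a contradiction.

Applying the bound to the uniform weighting of $(\partial\cH,\cH)$ proves the inequality in Theorem~\ref{THM:Fano}. Passing to the limit gives the upper bounds on $g(x)$ for $x>2/3$, while $g(2/3)=2/9$ by~\eqref{equ:LM}. The matching lower bound $g\ge f_3$ was given in Section~\ref{SEC:intro}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:false}]
Let $d\coloneqq6/7-x$, so that $0<d<27/2800$. Place a balanced blowup of the Fano plane on a $\sqrt{7x/6}$ fraction of the vertices, and leave the other vertices isolated. By convexity of $x^{3/2}$,
\[
g(x)\ge\frac6{49}\left(\frac{7x}{6}\right)^{3/2}\ge\frac6{49}-\frac3{14}d=f_3(x)+d\left(\frac3{14}-10\sqrt{\frac d{21}}\right)>f_3(x). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{THM:STS}}\label{SEC:STS}
Fix $k\ge3$ in $6\mathbb N+\{1,3\}$, and let $y_k\coloneqq(k-1)/k^2$. We already know that $g\ge f_k$, with equality at $(k-1)/k$. So it suffices to prove the following statement and apply it to uniform weightings, taking $\varepsilon_k\coloneqq\varepsilon/2$.

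\begin{proposition}\label{PROP:local}
There exists $\varepsilon>0$ such that every weighted pair with $1/k-\varepsilon\le z\le1/k$ satisfies $y\le F_k(z)$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:local}]
Suppose not. For small $\varepsilon$, the function $\Phi_\varepsilon(z)\coloneqq F_k(\max\{z,1/k-\varepsilon\})$ is convex and nondecreasing. So there are $\Phi_\varepsilon$-critical pairs for a sequence of values $\varepsilon\to0$. All asymptotic notation refers to this sequence.

We have $F_k(1/k-\varepsilon)<y\le z(1-z)$ and $z<1/k$. Hence $z\to1/k$ and $y\to y_k$. Also, $\omega(G)\ge k+1$ by Fact~\ref{FACT:MS}. If $m=0$, then Proposition~\ref{PROP:critical}~\ref{crit3} gives $(k+1)y\le1-z$, which fails for small $\varepsilon$. So we may assume that $m>0$. It follows that
\[
z\ge1/k-\varepsilon,\qquad y>F_k(z),\qquad m\le m_k(z)\le\frac{k-1}{k}.
\]
By Lemma~\ref{LEMMA:large-clique}, $\omega(G)\le2k$. By Proposition~\ref{PROP:critical}~\ref{crit2} and Ramsey's theorem, $|V|$ is bounded. After passing to a subsequence, we may assume that $(G,\cH)$ is fixed, $w\to w^0$ and $m\to m_0$.

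Let $U$ be the support of $w^0$. By Lemma~\ref{LEMMA:parabola}, the pair induced on $U$ is a blowup of an STS $\cS$ on $[k]$, with parts $U_1,\dots,U_k$ of $w^0$-weight $1/k$. Let $W_i$ be the set of $v\in V$ such that $Z(v)\cap U=U_i$ and $L(v)$ contains all pairs between $U_j$ and $U_l$ whenever $ijl\in\cS$. Then $U_i\subset W_i$, and $W_i$ is independent because the links of its vertices share a pair. Let $W\coloneqq W_1\cup\dots\cup W_k$ and $D\coloneqq V\setminus W$.

\begin{claim}\label{CLAIM:types}
The set $D$ is nonempty, each of its vertices is adjacent to all of $U$, and $m_0=(k-1)/k$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:types}]
Let $h^0$ and $\zeta^0$ be computed with respect to $w^0$. In the limit, every vertex $v$ satisfies
\[
h^0(v)-m_0\zeta^0(v)=\sigma_0\coloneqq y_k-m_0/k\ge0.
\]
Let $I\coloneqq\{i\colon U_i\subset Z(v)\}$. If $L(v)$ contains a pair between $U_j$ and $U_l$, and $ijl\in\cS$, then $i\in I$, since the neighborhood of that pair is independent. Moreover, independent sets have $w^0$-weight at most $1/k$, so $h^0(v)\le(1-\zeta^0(v))/k$.

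If $I\neq\emptyset$, then $\zeta^0(v)\ge1/k$ and
\[
\sigma_0\le\frac{1-\zeta^0(v)}{k}-m_0\zeta^0(v)\le y_k-\frac{m_0}{k}=\sigma_0.
\]
Equality forces $\zeta^0(v)=1/k$ and $h^0(v)=y_k$. So $I=\{i\}$ for some $i$, and $v\in W_i$.

If $I=\emptyset$, then $h^0(v)=0$ and $\sigma_0=-m_0\zeta^0(v)$. This forces $\sigma_0=0$, and hence $m_0=(k-1)/k$ and $\zeta^0(v)=0$. This case applies to every $v\in D$. Finally, $D\ne\emptyset$ because $G[W]$ is $k$-partite while $\omega(G)\ge k+1$.
\end{proof}

Let $s\coloneqq w(D)$ and $\delta\coloneqq1/k-z$. Both are positive and tend to zero. Consider $p\in W_j$ and $q\in W_l$ with $j\ne l$, and let $ijl\in\cS$. We call $pq$ \textbf{regular} if $pqr\in\cH$ for some $r\in U_i$, and \textbf{irregular} otherwise. If $pq$ is regular, then $N(pq)\subset Z(r)\subset W_i$. By the definition of the sets $W_j$, both ends of an irregular pair lie outside $U$. Let $\Lambda$ be the sum of $w_pw_q$ over all irregular pairs.

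\begin{claim}\label{CLAIM:estimates}
We have $\Lambda=O(s^2)$ and $\delta=2s/k+O(s^2)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:estimates}]
Write $w(W_i)=\alpha+t_i$, where $\alpha\coloneqq(1-s)/k$. Then $\sum_it_i=0$ and $t_i\to0$. The full blowup $\mathcal B$ of $\cS$ with parts $W_1,\dots,W_k$ satisfies
\[
6\sum_{T\in\mathcal B}w_T=k(k-1)\alpha^3-3\alpha\sum_it_i^2+6\sum_{ijl\in\cS}t_it_jt_l\le y_k(1-s)^3
\]
for small $\varepsilon$.

Each irregular pair $pq$ is responsible for the triples $pqr\in\mathcal B\setminus\cH$ with $r\in U_i$, and different pairs give different triples. These triples have total weight $(1/k+o(1))\Lambda$. On the other hand, an edge of $\cH\setminus\mathcal B$ with at most one vertex in $D$ consists of an irregular pair and a vertex outside $U$. Such edges have total weight $o(1)\cdot\Lambda$. Edges with at least two vertices in $D$ contribute at most $3s^2$ to $y$. Therefore,
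\[
y\le y_k-3y_ks-(6/k+o(1))\Lambda+O(s^2).
\]
Since $F_k$ is convex and $F_k'(1/k)=\frac32ky_k$, we also have $y>F_k(z)\ge y_k-\frac32ky_k\delta$. Combining the two bounds gives
\[
\frac32ky_k\left(\frac{2s}{k}-\delta\right)+\left(\frac6k+o(1)\right)\Lambda\le O(s^2).
\]
Both terms on the left are nonnegative, because $z\ge\sum_iw(W_i)^2\ge(1-s)^2/k$ implies $\delta\le2s/k$. The claim follows.
\end{proof}

Since $D$ is completely joined to a $k$-clique in $U$ and $\omega(G)\le2k$, the graph $G[D]$ is $K_{k+1}$-free. By Fact~\ref{FACT:MS}, some $v\in D$ has $\rho\coloneqq w(Z(v)\cap D)\ge s/k$.

We now estimate $h(v)$. The pairs of $L(v)$ inside $W$ are irregular, so they contribute $O(s^2)$, as do the pairs inside $D$. Each remaining pair contains a vertex $p\in D\setminus Z(v)$, and the independent set $N(vp)$ has weight at most $1/k+o(1)$. Thus $h(v)\le\frac2k(s-\rho)+o(s)$. By Claim~\ref{CLAIM:types},
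\[
\sigma\le h(v)-m\rho\le\frac2ks-\frac{k+1}{k}\rho+o(s)\le\frac{k-1}{k^2}s+o(s).
\]
However, Fact~\ref{FACT:curve} gives $\delta=\frac{2(k+1)}{k}b+O(b^2)$, and hence $\sigma_k(z)=(1/2+o(1))\delta$. By Claim~\ref{CLAIM:estimates},
\[
\sigma=y-mz>\sigma_k(z)=\frac sk+o(s).
\]
These two bounds are incompatible, which proves Proposition~\ref{PROP:local}.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
Our upper bounds use that the multiplier $m$ is nonnegative, so that a larger shadow is paid for with fewer edges. Proposition~\ref{PROP:false} shows that the answer changes where the curve rises towards $6/7$. The following construction is a natural candidate for the remaining range.

Give weight $p$ to each point on a line of the Fano plane and weight $b$ to each of the other four points. Add a new vertex of weight $q$, where $3p+q+4b=1$. Its link is the link of one point of the line, with the pair inside the line removed. Blowups of this $3$-graph are cancellative, and their densities tend to
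\[
x=6p^2+8(3p+q)b+12b^2\qquad\text{and}\qquad y=6p^3+12(3p+q)b^2.
\]
The case $q=0$ includes the construction of Liu and Mubayi.

\begin{problem}
Is $g(x)$ attained by this construction for every $x\in(573/700,6/7)$?
\end{problem}

The proof of Theorem~\ref{THM:STS} uses compactness and gives no value for $\varepsilon_k$. For $k=3$, Theorem~\ref{THM:Fano} shows that the curve stays optimal at least until it drops to the height of the next local maximum at a Steiner point.

\begin{problem}
For $k\ge7$, determine the largest $\varepsilon_k$ for which Theorem~\ref{THM:STS} holds.
\end{problem}

\begin{thebibliography}{CILLP24}

\bibitem[Bol74]{Bol74}
B.~Bollob\'as.
Three-graphs without two triples whose symmetric difference is contained in a third.
\emph{Discrete Math.}, 8:21--24, 1974.

\bibitem[CILLP24]{CILLP24}
W.~Chen, D.~I\v{l}kovi\v{c}, J.~Le\'on, X.~Liu, and O.~Pikhurko.
Nondegenerate Tur\'an problems under $(t,p)$-norms.
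arXiv preprint, 2024.

\bibitem[FF89]{FF89}
P.~Frankl and Z.~F\"uredi.
Extremal problems whose solutions are the blowups of the small Witt-designs.
\emph{J. Combin. Theory Ser. A}, 52:129--147, 1989.

\bibitem[FM17]{FM17}
Z.~F\"uredi and Z.~Maleki.
The minimum number of triangular edges and a symmetrization method for multiple graphs.
\emph{Combin. Probab. Comput.}, 26:525--535, 2017.

\bibitem[Liu19]{Liu19}
X.~Liu.
Cancellative hypergraphs and Steiner triple systems.
arXiv:1912.11917.

\bibitem[LM21]{LM21}
X.~Liu and D.~Mubayi.
The feasible region of hypergraphs.
\emph{J. Combin. Theory Ser. B}, 148:23--59, 2021. arXiv:1911.02090.

\bibitem[MS65]{MS65}
T.~S. Motzkin and E.~G. Straus.
Maxima for graphs and a new proof of a theorem of Tur\'an.
\emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem[Nik11]{Nik11}
V.~Nikiforov.
The number of cliques in graphs of given order and size.
\emph{Trans. Amer. Math. Soc.}, 363:1599--1618, 2011.

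\bibitem[Raz08]{Raz08}
A.~A. Razborov.
On the minimal density of triangles in graphs.
\emph{Combin. Probab. Comput.}, 17:603--618, 2008.

\bibitem[Rei16]{Rei16}
C.~Reiher.
The clique density theorem.
\emph{Ann. of Math. (2)}, 184:683--707, 2016.

\bibitem[Sid87]{Sid87}
A.~F. Sidorenko.
On the maximal number of edges in a homogeneous hypergraph that does not contain prohibited subgraphs.
\emph{Mat. Zametki}, 41:433--455, 1987.

\end{thebibliography}
\end{document}
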